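# A DIRECT PROOF OF KAPRANOV'S THEOREM ON DOUBLE AFFINE HECKE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

Let $k$ be a non-archimedean local field, $G$ a split simple simply connected group, and $\Gamma$ the canonical central extension of $G(k((t)))$ by $k^*$. Kapranov [Ka1] attached a Hecke algebra $H(\Gamma,\Delta)$ to a subgroup $\Delta\subset\Gamma$ of Iwahori type. Its elements are the linear combinations of Hecke operators, with rational functions as coefficients, that preserve a space of test functions on $\Gamma/\Delta$. His main theorem [Ka1, Theorem 3.3.8] says that all such combinations form an algebra, and that the subalgebra $H(\Gamma,\Delta)$ is a modified form of Cherednik's double affine Hecke algebra.

The proof in [Ka1] applies a Mellin transform, continues the principal series intertwiners analytically, and locates their poles. It then finds their values on the reflection hypersurfaces, using the irreducibility of a unitary principal series of $SL_2(k)$. A local analysis along each hypersurface produces residue conditions, and the main theorem of [GKV] identifies the algebra they define. Gaitsgory and Kazhdan [GK], building on Kapranov's result, showed that this algebra contains all equivariant endomorphisms of the space of test functions. We know of no proof by another route.

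This paper gives a proof with no Mellin transform, analytic continuation, irreducibility theorem or residues. It has three steps.

1. One integral over a line in $k^2$ shows that the Hecke operator of a simple reflection preserves test functions once a geometric series of shifts is subtracted. The same integral gives the square of this operator.
2. Fubini's theorem then gives the convergence, rationality and braid relations of all Hecke operators.
3. One test function, supported in an open Schubert cell, shows that the leading coefficients of an element of $H(\Gamma,\Delta)$ are Laurent polynomials. So the shifts and the operators of step 1, which turn out to be the Demazure–Lusztig operators, generate $H(\Gamma,\Delta)$.

In particular, the singularities of the lower coefficients never have to be examined.

Section 1 lists the standard facts on loop groups that we use, and Section 2 defines the Cherednik algebra. Section 3 states the main theorem, along with the convergence and rationality results on which its formulation depends. All of these are proved in Section 4, without using any result of [Ka1] or [GKV]. When $G$ is not simply laced, the Cherednik algebra in the theorem has to be built from coroots, although [Ka1, §2] writes it with roots. The Appendix, which is not needed for the proof, shows that this correction cannot be avoided.

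Several ingredients have close precedents. The integral in step 1 is the classical formula for a rank one intertwiner on Iwahori-fixed vectors [Cas, Theorem 3.4]. Treating intertwiners as formal series and clearing their denominators follows Haines, Kottwitz and Prasad [HKP], who in turn follow Bernstein. For $p$-adic groups, Heiermann [He] builds pole-free generators of Hecke algebras out of intertwiners. Testing on an open cell is the usual device of Bruhat theory; cf. [Cas], [GK]. The induction on leading terms is that of [GKV, Theorem 2.5], where these terms are controlled by the residue conditions. Our contribution is to combine these devices so that the analytic theory and the residue theorem are no longer needed.

## § 1. The p-adic loop group and its flag variety.

**(1.1) Affine coroots.** Let $L$ be the coroot lattice of $G$, $W$ its Weyl group and $\theta$ the highest root. The affine Weyl group $\widehat W=W\ltimes L$ has Coxeter generators $s_0,\dots,s_r$ and length function $l$. The lattice $\Lambda=L\oplus\mathbf Z$, called $L_{\rm aff}$ in [Ka1], has the basis of simple affine coroots $\alpha_0^\vee=(-\theta^\vee,1),\alpha_1^\vee,\dots,\alpha_r^\vee$. The group $\widehat W$ acts on it by $s_i\lambda=\lambda-\langle\alpha_i,\lambda\rangle\alpha_i^\vee$. Let $\rho:\Lambda\to\mathbf Z$ be the homomorphism with $\rho(\alpha_i^\vee)=1$ for all $i$.

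Let $N(w)$ be the set of positive affine coroots made negative by $w^{-1}$. Then
$$N(s_iv)=\{\alpha_i^\vee\}\sqcup s_iN(v)\qquad\text{if } l(s_iv)>l(v).\tag{1.1.1}$$

Let $R=\mathbf C[\Lambda]$, with basis $X^\lambda$, and let $Q$ be its field of fractions. Put
$$z_i=X^{\alpha_i^\vee},\qquad \widehat R=\mathbf C[[z_0,\dots,z_r]][z_0^{-1},\dots,z_r^{-1}],$$
$$c(z)=\frac{q-z}{1-z}=q+(q-1)\sum_{j\ge1}z^j,$$
$$c_w=\prod_{\beta\in N(w)}c(X^\beta),\qquad d_w=\prod_{\beta\in N(w)}(1-X^\beta).$$
Here $q$ is the order of the residue field of $k$. The element $d_w$ is invertible in $\widehat R$, and $d_w^{-1}$ has non-negative coefficients.

**(1.2) The group and its homogeneous spaces.** Let $\mathcal O$ be the ring of integers of $k$ and $\mathfrak m=\varpi\mathcal O$ its maximal ideal. We normalize the Haar measure on $k$ by ${\rm vol}(\mathfrak m)=1$.

Let $\Gamma$ be the central extension of $G(k((t)))$ by $k^*$ given by the tame symbol, and let $I\subset\Gamma$ be the preimage of the Iwahori subgroup. Then $I=\mathbf T\ltimes U$, where $\mathbf T=\Lambda\otimes k^*$ and $U$ is pro-unipotent. Put
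$$\Delta=(\Lambda\otimes\mathcal O^*)\,U,\qquad \Xi=\Gamma/\Delta,\qquad \widehat F=\Gamma/I.$$
The subgroup $\Delta$ is the $\Delta_1$ of [Ka1]. Right multiplication by $\varpi^\lambda=\lambda\otimes\varpi$ makes the projection $p:\Xi\to\widehat F$ a $\Lambda$-torsor.

We use the following standard structure theory of the affine Kac–Moody group $\Gamma$; see [Ga], [Ti], [Fa].

**(1.2.1)** For each $i$ there is an embedding $\varphi_i:SL_2(k)\to\Gamma$ taking ${\rm diag}(a,a^{-1})$ to $\alpha_i^\vee\otimes a$. Put
$$u_i(x)=\varphi_i\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad n_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The torus $\mathbf T$ acts on $u_i(k)$ through $\alpha_i$, and $n_i$ acts on $\mathbf T$ through $s_i$. The parahoric subgroup $P_i=I\cup In_iI$ is the semidirect product of $\mathbf T\varphi_i(SL_2(k))$ and a normal subgroup $U^i$, with $U=u_i(k)U^i$. In particular $P_i/I=\mathbf P^1(k)$ and $P_i=\varphi_i(SL_2(\mathcal O))I$.

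**(1.2.2)** For a reduced word $w=s_{i_1}\cdots s_{i_n}$ put $\dot w=n_{i_1}\cdots n_{i_n}$. The map
$$(x_1,\dots,x_n)\mapsto u_{i_1}(x_1)n_{i_1}\cdots u_{i_n}(x_n)n_{i_n}\,\dot w^{-1}$$
identifies $k^n$ with a unipotent subgroup $U_w\subset U$ normalized by $\mathbf T$. It takes $\mathcal O^n$ to $U_w(\mathcal O)$ and $dx_1\cdots dx_n$ to a Haar measure $du$. None of $\dot w$, $U_w$, $du$ depends on the word. We have $U\dot wU=U_w\dot wU$, and $\widehat F$ is the disjoint union of the Schubert cells $U_w\dot wI/I\simeq U_w$.

**(1.2.3)** The union $F_n$ of the cells with $l(w)\le n$ is the set of $k$-points of a projective variety, so it is compact and totally disconnected. The cells with $l(w)=n$ are open in it. The map $\Gamma/U\to\widehat F$ comes from an algebraic $\mathbf T$-bundle. Hence $\Xi_n=p^{-1}(F_n)$ is a locally compact covering space of $F_n$ with group $\Lambda$.

The left action of $\Gamma$ is algebraic. In particular, each $g\in\Gamma$ embeds $\Xi_n$ as a closed subspace of some $\Xi_{n'}$, and the action maps $U_w\times\Xi_n\to\Xi_n$ and $\varphi_i(SL_2(k))\times\Xi_n\to\Xi_{n+1}$ are continuous.

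## § 2. The Cherednik algebra.

**(2.1) Demazure–Lusztig operators.** Let $L'\supset L$ be the coweight lattice of the adjoint group, and $\Psi$ the invariant form with $\Psi(\theta^\vee,\theta^\vee)=2$. Let $m\ge1$ be minimal with $m\Psi(L',L')\subset\mathbf Z$. Put $\Lambda'=L'\oplus\frac1m\mathbf Z$ and $R'=\mathbf C[\Lambda']$, and let $Q'$ be the field of fractions of $R'$.

The extended affine Weyl group $\widehat W'=W\ltimes L'=\widehat W\rtimes\Pi$ acts on $\Lambda'$, compatibly with (1.1). Here $\Pi$ is the group of elements of length zero; it permutes the $\alpha_i^\vee$. In the twisted group algebra $Q'[\widehat W']$, where $[w]a=w(a)[w]$, put
$$T_i=c(z_i)[s_i]+q-c(z_i).\tag{2.1.1}$$

The *Cherednik algebra* $\mathcal H$ is the subalgebra generated by $R'$, $\Pi$ and the $T_i$. This is the double affine Hecke algebra in its faithful polynomial representation, with Cherednik's generators given by $X^{-\lambda}$, $[\pi]$ and $q^{-1/2}T_i$; see [Ch2], [Mac, Chapter 4]. The proof uses only two relations, both immediate from (2.1.1):
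$$T_iX^\lambda-X^{s_i\lambda}T_i=(q-c(z_i))(X^\lambda-X^{s_i\lambda})\in R',\qquad [\pi]T_i=T_{\pi(i)}[\pi].\tag{2.1.2}$$

**(2.2) The modified algebra.**

**(2.2.1) Definition.** *The modified Cherednik algebra is* $\ddot H_q=\mathcal H\cap Q[\widehat W]$.

For simply laced $G$, the form $\Psi$ identifies coroots with roots, and this is Definition 2.3.3 of [Ka1], with $r^2=q$ in the notation used there. For other $G$, the text of [Ka1, §2] uses the algebra of [Ch1], which has roots in place of coroots in (2.1.1). The argument of [Ka1, §4], like the survey [Ka2], works on the dual torus ${\rm Spec}\,R$ and concerns (2.2.1). With roots the theorem would be false; see the Appendix.

## § 3. Hecke operators. Statement of the theorems.

**(3.1) Test functions.** We write $C_c^\infty$ for locally constant, compactly supported complex functions. Let $M$ be the space of functions on $\Xi$ whose restriction to each $\Xi_n$ lies in $C_c^\infty(\Xi_n)$. It is stable under $\Gamma$. Since $\Xi_n$ is closed in the totally disconnected space $\Xi_{n+1}$, each restriction map $M\to C_c^\infty(\Xi_n)$ is surjective.

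The ring $R$ acts on functions by the normalized shifts
$$(X^\lambda f)(g)=q^{-\rho(\lambda)}f(g\varpi^\lambda).$$
An element $f\in M$ has finite support on every fiber of $p$. Hence $M$ is torsion-free over $R$ and embeds in $M_Q=Q\otimes_RM$. For the same reason, $af$ is defined for every $a\in\widehat R$, by a sum that is finite at each point. These functions span an $\widehat R$-module.

**(3.2) Hecke operators.** Put
$$(\tau_wf)(g)=\int_{U_w}f(gu\dot w)\,du,\qquad \tau_i=\tau_{s_i}.\tag{3.2.1}$$
For now let $f$ be a non-negative Borel function on $\Xi$, and allow the value $+\infty$.

The function $(\tau_if)(g)=\int_kf(gu_i(x)n_i)\,dx$ is again right $\Delta$-invariant. Indeed, by (1.2.1), multiplying $g$ by an element of $U^i$ does not change the integrand, an element of $u_i(k)$ translates $x$, and an element of $\Lambda\otimes\mathcal O^*$ multiplies $x$ by a unit. Moreover,
$$\tau_w=\tau_{i_1}\cdots\tau_{i_n}\ \text{ for a reduced word},\qquad \tau_iX^\lambda=X^{s_i\lambda}\tau_i.\tag{3.2.2}$$
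The first identity is (1.2.2) and Tonelli's theorem. The second follows by a change of variable from
$$u_i(x)n_i\varpi^\lambda=\varpi^{s_i\lambda}u_i(\varpi^{\langle\alpha_i,\lambda\rangle}x)n_i,\qquad \rho(s_i\lambda)=\rho(\lambda)-\langle\alpha_i,\lambda\rangle.$$
Both identities extend to complex $f$ whenever the integrals converge absolutely.

Thus $\tau_w$ integrates over $g\Delta\dot w\Delta/\Delta$ against an invariant measure. Up to constant factors, which play no role below, the $X^\lambda\tau_w$ are the Hecke operators attached in [Ka1] to the double cosets of $\Delta$.

**(3.3) The main theorems.** The first statement contains Theorems 3.3.3 and 3.3.5 of [Ka1].

**(3.3.1) Theorem.** *For $f\in M$ the integrand in (3.2.1) has compact support. There is an operator $\Phi_w:M\to M$ such that $\Phi_wX^\lambda=X^{w\lambda}\Phi_w$ and*
$$\tau_wf=d_w^{-1}\Phi_wf,$$
*where $d_w^{-1}$ is expanded in $\widehat R$.*

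Summing this series to a rational function gives the *regularized Hecke operator*
$$\tau_w^{\rm rat}:M_Q\to M_Q,\qquad a\otimes f\mapsto w(a)d_w^{-1}\otimes\Phi_wf.$$
It is semilinear over $Q$. Let $H_{\rm rat}$ be the space of finite formal sums $S=\sum a_w\tau_w^{\rm rat}$ with $a_w\in Q$, and let $\tau(S)$ be the operator on $M_Q$ defined by $S$. Kapranov's Hecke algebra is
$$H=H(\Gamma,\Delta)=\{S\in H_{\rm rat}:\ \tau(S)M\subset M\}.$$

**(3.3.2) Theorem (Kapranov).** *(a) The space $H_{\rm rat}$ has a unique structure of associative algebra for which $\tau$ is a homomorphism. The map $a[w]\mapsto ac_w^{-1}\tau_w^{\rm rat}$ is an isomorphism of algebras $Q[\widehat W]\to H_{\rm rat}$.*

*(b) This isomorphism takes $\ddot H_q$ onto $H(\Gamma,\Delta)$.*

**(3.3.3) Remark.** In [Ka1] the theorem is phrased for the pro-objects $\mathcal F_0=(C_c^\infty(\Xi_n))_n$ and $\mathcal F^{\rm rat}=(Q\otimes_RC_c^\infty(\Xi_n))_n$. This makes no difference. The spaces $M$ and $M_Q$ surject onto the terms of these systems, and $(\Phi_wf)|_{\Xi_n}=(d_w\tau_wf)|_{\Xi_n}$ depends only on $f|_{\Xi_{n+l(w)}}$. So each $\tau(S)$ induces an endomorphism of $\mathcal F^{\rm rat}$, compatibly with composition.

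Since $M$ is the projective limit of the torsion-free modules $C_c^\infty(\Xi_n)$, an element of $M_Q$ lies in $M$ exactly when all its restrictions lie in these modules. Hence the induced endomorphism preserves $\mathcal F_0$ exactly when $S\in H$.

## § 4. An integral over a line and the proof of the theorems.

**(4.1) The case of $SL_2(k)$.** Let $V=(k^2\setminus\{0\})/\mathcal O^*$. The map $h\mapsto he_1$ identifies $V$ with the quotient of $SL_2(k)$ by the upper triangular matrices with diagonal entries in $\mathcal O^*$. On $V$ the shift and the Hecke operator become
$$(zf)(v)=q^{-1}f(\varpi v),\qquad (Jf)(v)=\int_kf(v'+xv)\,dx,\quad\text{where }\det(v,v')=1.$$
For $f\in C_c^\infty(V)$ the integral converges, because a line is closed in $k^2$. Both operators commute with $SL_2(k)$, and $Jz=z^{-1}J$ as in (3.2.2).

**(4.1.1) Lemma.** *The operators $T=J-(q-1)\sum_{j\ge1}z^j$ and $\Phi=(1-z)J$ preserve $C_c^\infty(V)$, and $\Phi^2=(q-z)(q-z^{-1})$.*

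*Proof:* For a line $\ell\subset\mathbf F_q^2$ through the origin, let $\phi_\ell$ be the characteristic function of the set of vectors in $\mathcal O^2$ whose reduction spans $\ell$. Put $\psi=\sum_\ell\phi_\ell$.

The $SL_2(k)$-translates of the functions $z^j\phi_\ell$, $j\in\mathbf Z$, span $C_c^\infty(V)$. Indeed, the matrix ${\rm diag}(\varpi^{-a},\varpi^a)$ followed by the scalar $\varpi^a$ takes $\mathcal O^*\times\mathfrak m$ to $\mathcal O^*\times\mathfrak m^{2a+1}$. The images of the latter set under $SL_2(\mathcal O)$ and scalars partition $V$, and these partitions become arbitrarily fine as $a\to\infty$.

We claim that
$$T\phi_\ell=\psi-\phi_\ell.\tag{4.1.2}$$
Since $SL_2(\mathcal O)$ permutes the $\phi_\ell$, it suffices to check this for all $\ell$ at the points $v=(\varpi^{-a},0)$, $a\in\mathbf Z$. Take $v'=(0,\varpi^a)$, and let $\ell_0$ be the first coordinate axis. Then
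$$(J\phi_\ell)(v)=q^{-a}\int_k\phi_\ell(y,\varpi^a)\,dy=\begin{cases}1,&a=0,\ \ell\ne\ell_0,\\ (q-1)q^{-a},&a>0,\ \ell=\ell_0,\\ 0,&\text{otherwise.}\end{cases}$$
The first case is the contribution of $\psi-\phi_\ell$, and the second is that of $(q-1)\sum_{j\ge1}z^j\phi_\ell$. This proves (4.1.2).

The difference $Tz^j-z^{-j}T=(q-c(z))(z^j-z^{-j})$ is a Laurent polynomial in $z$. So $T$ takes our spanning set into $C_c^\infty(V)$. Hence $T$ and $\Phi=(1-z)T+(q-1)z$ preserve this space.

From (4.1.2), and by summing over the $q+1$ lines,
$$\Phi\phi_\ell=(1-z)\psi-(1-qz)\phi_\ell,\qquad \Phi\psi=(q-z)\psi.$$
Using $\Phi z=z^{-1}\Phi$, we obtain
$$\begin{aligned}\Phi^2\phi_\ell&=(1-z^{-1})(q-z)\psi-(1-qz^{-1})\big((1-z)\psi-(1-qz)\phi_\ell\big)\\&=(q-z)(q-z^{-1})\phi_\ell.\end{aligned}$$
As $\Phi^2$ commutes with $z$ and with $SL_2(k)$, the lemma follows. ∎

**(4.2) Simple reflections.**

**(4.2.1) Lemma.** *For $f\in M$ the integral $\tau_if$ converges absolutely. The operators $\tau_i-(q-1)\sum_{j\ge1}z_i^j$ and $\Phi_i=(1-z_i)\tau_i$ preserve $M$, and $\Phi_i^2=(q-z_i)(q-z_i^{-1})$.*

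*Proof:* By (1.2.1), the space $P_i/\Delta$ is a disjoint union of open copies of $V$. They are the images of the maps
$$he_1\mapsto\varpi^\lambda\varphi_i(h)\Delta,\qquad\lambda\in\textstyle\bigoplus_{j\ne i}\mathbf Z\alpha_j^\vee.$$
On each copy $\tau_i$ and $z_i$ act as $J$ and $z$. By (4.1.1), the lemma therefore holds with $C_c^\infty(P_i/\Delta)$ in place of $M$.

Fix $n$. Let $Y$ be the disjoint union of one copy of $SL_2(\mathcal O)^n$ for each word $(i_1,\dots,i_n)$, and define
$$\mu:Y\times P_i/\Delta\to\Xi_{n+1},\qquad (y,\eta)\mapsto\varphi_{i_1}(y_1)\cdots\varphi_{i_n}(y_n)\,\eta.$$
This is a continuous $\Lambda$-equivariant map between $\Lambda$-coverings of compact spaces, so it is proper. Since $P_j=\varphi_j(SL_2(\mathcal O))I$, its image contains every $P_{i_1}\cdots P_{i_n}/\Delta$, and hence contains $\Xi_n$.

For $f\in M$ the function $f\circ\mu$ is locally constant with compact support. It is thus a finite sum
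$$f\circ\mu=\sum_\nu a_\nu\otimes f_\nu,\qquad a_\nu\in C_c^\infty(Y),\quad f_\nu\in C_c^\infty(P_i/\Delta).$$
Each operator $B$ in the lemma commutes with left translations and acts within the cosets $gP_i$. Therefore
$$(Bf)\circ\mu=\sum_\nu a_\nu\otimes Bf_\nu.$$
This gives convergence on $\Xi_n$. For the two operators claimed to preserve $M$, it shows that $(Bf)\circ\mu$ is locally constant with compact support. The same then holds for $(Bf)|_{\Xi_n}$, since the proper surjection $\mu^{-1}(\Xi_n)\to\Xi_n$ is a quotient map. As $n$ is arbitrary, $Bf\in M$. Taking $B=\Phi_i^2$ gives the last assertion. ∎

**(4.3) Proof of Theorem 3.3.1.** We use induction on $l(w)$, starting from $\Phi_e=1$. Let $w=s_iv$ with $l(w)=l(v)+1$, and put $\Phi_w=\Phi_i\Phi_v$. The rule for commuting $\Phi_w$ with $X^\lambda$ follows from (3.2.2).

By (1.1.1) we have $d_w=(1-z_i)s_i(d_v)$, and $s_i$ takes the series $d_v^{-1}$ to the series $s_i(d_v)^{-1}\in\widehat R$. Non-negative functions span $M$, so let $f\ge0$, and put $h=\Phi_vf\in M$. By (3.2.2) and (4.2.1),
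$$\tau_wf=\tau_i(d_v^{-1}h)=s_i(d_v)^{-1}\tau_ih=d_w^{-1}\Phi_ih=d_w^{-1}\Phi_wf.$$
To justify the termwise integration, replace $h$ by $|h|\in M$. All terms are then non-negative, and their sum $d_w^{-1}\Phi_i|h|$ is finite at each point. This proves absolute convergence and the stated formula. In particular, $\Phi_w=d_w\tau_w$ does not depend on the choice of $i$.

It remains to check that the integrand has compact support. By (1.2.3), the restriction of $f(g\,\cdot)$ to $\Xi_{l(w)}$ takes finitely many values and is invariant under a compact open subgroup $C\subset U_w$. The integrand is integrable, and all cosets $Cu$ have the same measure because $U_w$ is unimodular. So it is supported on finitely many of them. ∎

From $\Phi_w=\Phi_i\Phi_v$ and $d_w=(1-z_i)s_i(d_v)$ we also obtain, for every reduced word,
$$\tau_w^{\rm rat}=\tau_{i_1}^{\rm rat}\cdots\tau_{i_n}^{\rm rat}.\tag{4.3.1}$$

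**(4.4) Leading coefficients.**

**(4.4.1) Lemma.** *Let $S=\sum_{l(v)\le n}a_v\tau_v^{\rm rat}$ and let $l(w)=n$. If $\tau(S)=0$, then $a_w=0$. If $S\in H$, then $a_w\in R$.*

*Proof:* The module $C_c^\infty(\Xi_0)$ is free over $R$ on the characteristic function $\delta$ of the base point. So restriction to $\Xi_0$ is an $R$-linear map $\varepsilon:M\to R$. Extend it to $\varepsilon:M_Q\to Q$.

By (1.2.2), the sets $U_v\dot v\varpi^\lambda\Delta/\Delta$ are pairwise disjoint. The set $U_w\dot w\Delta/\Delta$ is open in $\Xi_n$, being the image of a continuous section of $p$ over an open cell. Choose a compact open subset $\Omega$ of it with measure $1$, and choose $f\in M$ whose restriction to $\Xi_n$ is the characteristic function of $\Omega$.

For $l(v)\le n$, the value $(\tau_vf)(\varpi^\lambda)$ is an integral over
$$\varpi^\lambda U_v\dot v\Delta/\Delta=U_v\dot v\varpi^{v^{-1}\lambda}\Delta/\Delta\subset\Xi_n.$$
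This set misses $\Omega$ unless $v=w$ and $\lambda=0$. Thus $(\tau_vf)|_{\Xi_0}$ equals $\delta$ for $v=w$, and $0$ otherwise. Since $\Phi_v=d_v\tau_v$, it follows that $\varepsilon(\tau_v^{\rm rat}f)$ equals $1$ for $v=w$, and $0$ otherwise. Hence
$$\varepsilon(\tau(S)f)=a_w,$$
which gives both assertions. ∎

**(4.5) Proof of Theorem 3.3.2.** (a) Consider the operators $A_w=c_w^{-1}\tau_w^{\rm rat}$ on $M_Q$, and write $A_i=A_{s_i}$. By (4.3.1) and (1.1.1), we have $A_w=A_{i_1}\cdots A_{i_n}$ for every reduced word. So the $A_i$ satisfy the braid relations. Since $A_i=(q-z_i)^{-1}\Phi_i$, Lemma 4.2.1 gives
$$A_i^2=(q-z_i)^{-1}(q-z_i^{-1})^{-1}\Phi_i^2=1.$$
Thus $w\mapsto A_w$ is a representation of $\widehat W$, with $A_wa=w(a)A_w$ for $a\in Q$.

Transport the product of $Q[\widehat W]$ to $H_{\rm rat}$ by the linear bijection $a[w]\mapsto ac_w^{-1}\tau_w^{\rm rat}$. Then $\tau$ is a homomorphism. It is injective by Lemma 4.4.1, so no other product has this property.

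(b) Identify $Q[\widehat W]$ with $H_{\rm rat}$. The element (2.1.1) becomes
$$T_i=\tau_i^{\rm rat}+q-c(z_i).$$
On $M$ it agrees with the first operator of Lemma 4.2.1, since both give $\Phi_i-(q-1)z_i$ when multiplied on the left by $1-z_i$. Hence the subalgebra $H$ contains every $T_i$, as well as $R$.

For each $w$ choose a reduced word and put $T_w=T_{i_1}\cdots T_{i_n}\in H$. Multiplying out in $Q[\widehat W]$ gives
$$T_w\in\tau_w^{\rm rat}+\sum_{l(v)<l(w)}Q\,\tau_v^{\rm rat}.\tag{4.5.1}$$
Let $S=\sum_{l(w)\le n}a_w\tau_w^{\rm rat}$ belong to $H$. By Lemma 4.4.1, $a_w\in R$ whenever $l(w)=n$. So $S-\sum_{l(w)=n}a_wT_w$ lies in $H$ and involves only lengths less than $n$. By induction,
$$H=\bigoplus_{w\in\widehat W}R\,T_w.\tag{4.5.2}$$
In particular $H\subset\ddot H_q$.

Conversely, let $S\in\ddot H_q$. By (2.1.2), $S$ is a sum of terms $aB[\pi]$, where $a\in R'$, $\pi\in\Pi$, and $B$ is a product of the $T_i$. Each such $B$ lies in $H$, so (4.5.2) gives
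$$S=\sum a_{w,\pi}T_w[\pi],\qquad a_{w,\pi}\in R'.$$
By (4.5.1), the $T_w[\pi]$ form a basis of $Q'[\widehat W']$ over $Q'$, and the $T_w$ form a basis of $Q[\widehat W]$ over $Q$. Since $S\in Q[\widehat W]$, we get $a_{w,\pi}=0$ for $\pi\ne1$, and $a_{w,1}\in R'\cap Q$. Finally $R'\cap Q=R$, because $R'$ has an $R$-basis containing $1$. Thus $S\in H$. ∎

## Appendix. Roots versus coroots.

**(A.1) The algebra built from roots.** Let $G$ be of type $G_2$, with $\alpha_0,\alpha_1$ long and $\alpha_2$ short. Let $\mathcal H^{\rm root}$ be the algebra generated by the Laurent polynomials in $Y_i=Y^{\alpha_i}$ and the operators $T_i'=c(Y_i)[s_i]+q-c(Y_i)$. The form $\Psi$ embeds $Q$ into $\mathbf C(Y_0,Y_1,Y_2)$ by
$$z_0=Y_0,\qquad z_1=Y_1,\qquad z_2=Y_2^3.$$
Read with roots, Definition 2.3.3 of [Ka1] gives the algebra $H'=\mathcal H^{\rm root}\cap Q[\widehat W]$.

In this appendix only, we use the standard presentation of these Cherednik algebras by the quadratic and braid relations and (2.1.2). We also use the following consequence of [GKV, Theorem 1.4]. If $\sum f_w[w]\in\mathcal H^{\rm root}$, then $f_w$ has poles only along the divisors $Y^\beta=1$, for real affine roots $\beta$, and it vanishes along $Y^\beta=q$ whenever $\beta>0>w^{-1}\beta$.

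**(A.1.1) Proposition.** *The algebras $H'$ and $H(\Gamma,\Delta)$ are not isomorphic.*

*Proof:* We count homomorphisms to $\mathbf C$. A character $\chi$ of $H$ sends each $T_i$ to $q$ or $-1$, and the braid relation forces $\chi(T_0)=\chi(T_1)$. For each $i$ there is $\lambda\in\Lambda$ with $\langle\alpha_i,\lambda\rangle=-1$. For this $\lambda$, (2.1.2) gives
$$\chi(T_i)(1-\chi(z_i))=(1-q)\chi(z_i),$$
which determines $\chi(z_i)$. By (4.5.2), $H$ has at most four characters.

The algebra $\mathcal H^{\rm root}$ has four characters sending each pair $(T_i',Y_i)$ to $(q,q)$ or $(-1,q^{-1})$, with the same choice for $i=0,1$. Their restrictions to $H'$ are distinct, and they send $z_2$ to $q^{\pm3}$. We construct a fifth.

Let $x$ be the point $(Y_0,Y_1,Y_2)=(q,q,1)$, and let $S=\sum f_w[w]\in H'$. The only possible polar divisor of $f_w$ through $x$ is $Y_2=1$. But $f_w$ is a function of $Y_0,Y_1,Y_2^3$, so a pole there would force a forbidden pole along $Y_2=e^{2\pi i/3}$. Hence $f_w$ is regular at $x$.

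If $w\notin\{1,s_2\}$, then $w^{-1}$ makes one of $\alpha_0,\alpha_1,s_2\alpha_1$ negative, so $f_w(x)=0$. As $s_2$ fixes $x$, the natural action of $H'$ on $R$ satisfies
$$(Sa)(x)=\big(f_1(x)+f_{s_2}(x)\big)\,a(x),\qquad a\in R.$$
Therefore $S\mapsto f_1(x)+f_{s_2}(x)$ is a character of $H'$. It sends $z_2$ to $1$, so it differs from the other four. ∎

## References

[Cas] W. Casselman, The unramified principal series of p-adic groups I. The spherical function, *Compositio Math.* **40** (1980), 387–406.

[Ch1] I. Cherednik, Double affine Hecke algebras and Macdonald's conjectures, *Ann. of Math.* **141** (1995), 191–216.

[Ch2] I. Cherednik, Macdonald's evaluation conjectures and difference Fourier transform, *Invent. Math.* **122** (1995), 119–145.

[Fa] G. Faltings, Algebraic loop groups and moduli spaces of bundles, *J. Eur. Math. Soc.* **5** (2003), 41–68.

[Ga] H. Garland, The arithmetic theory of loop groups, *Publ. Math. IHÉS* **52** (1980), 5–136.

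[GK] D. Gaitsgory, D. Kazhdan, Representations of algebraic groups over a 2-dimensional local field, *Geom. Funct. Anal.* **14** (2004), 535–574.

[GKV] V. Ginzburg, M. Kapranov, E. Vasserot, Residue construction of Hecke algebras, *Adv. Math.* **128** (1997), 1–19; alg-geom/9512017.

[He] V. Heiermann, Opérateurs d'entrelacement et algèbres de Hecke avec paramètres d'un groupe réductif p-adique: le cas des groupes classiques, *Selecta Math.* **17** (2011), 713–756.

[HKP] T. Haines, R. Kottwitz, A. Prasad, Iwahori–Hecke algebras, *J. Ramanujan Math. Soc.* **25** (2010), 113–145.

[Ka1] M. Kapranov, Double affine Hecke algebras and 2-dimensional local fields, *J. Amer. Math. Soc.* **14** (2001), 239–262. We refer to the text and numbering of math/9812021.

[Ka2] M. Kapranov, Harmonic analysis on algebraic groups over two-dimensional local fields of equal characteristic, *Geom. Topol. Monogr.* **3** (2000), 255–262.

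[Mac] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge Univ. Press, 2003.

[Ti] J. Tits, Uniqueness and presentation of Kac–Moody groups over fields, *J. Algebra* **105** (1987), 542–573.
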